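\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\ii}{\mathbf i}
\newcommand{\e}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Arbitrary nearly parallel helical vortices]{Arbitrary configurations of nearly parallel helical vortices in 3D incompressible Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider helical solutions of the Klein--Majda--Damodaran model for $N$ nearly parallel vortex filaments. We prove that every co-rotating helical configuration with circulations of one sign is the limit of smooth traveling-rotating Euler flows, in an infinite cylinder or in $\R^3$, whose vorticity is supported in exactly $N$ thin helical tubes. No symmetry, extremality or non-degeneracy is assumed. For arbitrary nonzero circulations the same holds after adding at most $2N$ tubes whose circulations tend to zero. This extends results of Guerra and Musso and of Cao and Wan, which concern particular families. We also show that Euler flows with general concentrated helical data follow any helical solution of the model, co-rotating or not, on every compact subinterval of its life span.

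\vspace{0.3cm}
\textbf{Keywords:} Incompressible Euler equations; Helical symmetry; Nearly parallel filaments; Lyapunov--Schmidt reduction; Topological degree.

\vspace{0.3cm}
\textbf{MSC:} Primary 76B47; Secondary 76B03, 35Q31.
\end{abstract}

\maketitle

\section{Introduction and main results}

An ideal incompressible fluid in $D=\Omega\times\R$, where $\Omega$ is a disc $B_{R^*}(0)$ or the whole plane, obeys the Euler equations
\begin{equation}\label{euler}
\partial_t\mathbf v+(\mathbf v\cdot\nabla)\mathbf v=-\nabla P,\quad \nabla\cdot\mathbf v=0\ \ \text{in }D,\qquad \mathbf v\cdot\mathbf n=0\ \ \text{on }\partial D.
\end{equation}
We are concerned with solutions whose vorticity $\mathbf w=\nabla\times\mathbf v$ lies in thin tubes. Formally, one such tube moves by the binormal flow. Jerrard and Seis \cite{JS} justified this law under the assumption that the vorticity stays concentrated, and D\'avila, del Pino, Musso and Wei \cite{DDMW} constructed solutions concentrating on helices.

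Throughout the paper $L=|\ln\e|$, the plane is identified with $\C$, and a dot denotes the real scalar product. Klein, Majda and Damodaran \cite{KMD} considered $N\ge2$ filaments $s\mapsto(L^{-1/2}X_j(s,\tau),s)$, $\tau=Lt$, and formally derived the system
\begin{equation}\label{kmd}
\partial_\tau X_j=\frac{\ii}{4\pi}\Big(a_j\kappa_j\partial_{ss}X_j+2\sum_{k\ne j}\kappa_k\frac{X_j-X_k}{|X_j-X_k|^2}\Big).
\end{equation}
Here $\kappa_j\neq0$ are the circulations and $a_j>0$ are the structure constants. A core of radius $\e^{a_j}$ has structure constant $a_j$, and the usual choice is $a_j=1$. Helical solutions $X_j=Z_j(\tau)e^{\ii s/h}$ of pitch $h>0$ are determined by
\begin{equation}\label{ode}
\dot Z_j=-\frac{\ii a_j\kappa_j}{4\pi h^2}Z_j+\frac{\ii}{2\pi}\sum_{k\ne j}\frac{\kappa_k}{\bar Z_j-\bar Z_k}.
\end{equation}
They are co-rotating, $Z_j=z_je^{-\ii\alpha\tau}$, if and only if the distinct points $z_j$ satisfy
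\begin{equation}\label{F}
\F_j(z,\kappa,a):=\Big(\frac{a_j\kappa_j}{4\pi h^2}-\alpha\Big)z_j-\frac1{2\pi}\sum_{k\ne j}\frac{\kappa_k}{\bar z_j-\bar z_k}=0,\qquad j=1,\dots,N.
\end{equation}
We fix $h$ and $\alpha$, and call a solution $(z,\kappa,a)$ of \eqref{F} a \emph{co-rotating configuration}.

Guerra and Musso \cite{GM} asked whether every solution of \eqref{kmd} is followed by solutions of \eqref{euler}. They settled the case of a regular polygon of helices, with or without a central filament, for circulations $8\pi$ and non-compact cores. Cao and Wan \cite{CW} obtained $C^1$ vorticities in a cylinder, with cores of diameter comparable to $\e$, for five families with positive circulations: the two just mentioned, and configurations of $2$, $2\times2$ and $2\times2+1$ filaments. In each family, symmetry reduces the problem to finding a strict maximum of a function of one or two variables. For clusters around a helix of positive radius, which is a different regime, compact cores in $\R^3$ were constructed in \cite{AMY} under symmetry and non-degeneracy assumptions; see also \cite{AM}. Non-degeneracy is likewise assumed in the desingularization of general planar configurations in \cite{HW}.

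Our purpose is to treat all solutions of \eqref{F}, and all solutions of \eqref{ode}. We use the standard reduction for helical flows without swirl \cite{Du,ET,DDMW}. Let $(w,\psi)$ solve
\begin{equation}\label{2d}
\partial_tw+\nabla^\perp\psi\cdot\nabla w=0,\qquad
\mathcal L\psi:=-\frac1r\partial_r\Big(\frac{h^2r}{h^2+r^2}\partial_r\psi\Big)-\frac1{r^2}\partial_\theta^2\psi=w\quad\text{in }\Omega,
\end{equation}
where $\nabla^\perp=(\partial_2,-\partial_1)=-\ii\nabla$. We require $\psi=0$ on $\partial\Omega$ in the disc; the solution chosen in the plane is specified in Section 2. Then
\[
\mathbf w(x,x_3,t)=h^{-1}\,w(e^{-\ii x_3/h}x,t)\,(-x_2,x_1,h)
\]
is the vorticity of a solution of \eqref{euler}.

A \emph{family of rotating solutions with $n$ tubes} is a family $W_\e=\sum_{j=1}^nW_{\e,j}\in C_c^\infty(\Omega)$, defined for all small $\e$, with the following properties. The function $W_\e(e^{\ii\alpha Lt}x)$ solves \eqref{2d} for all $t\in\R$. Each $W_{\e,j}$ has one sign. The sets $\supp W_{\e,j}$ are disjoint topological discs, and
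\begin{equation}\label{tube}
B_{(1-o(1))\e_j}(x_{\e,j})\subset\supp W_{\e,j}\subset B_{(1+o(1))\e_j}(x_{\e,j}),\qquad \e_j=\e^{a_{\e,j}}.
\end{equation}
We call $x_{\e,j}$, $a_{\e,j}$ and $\int W_{\e,j}$ the center, exponent and circulation of the $j$-th tube.

\begin{theorem}\label{thm1}
Let $(z,\kappa,a)$ be any co-rotating configuration whose circulations have one sign or, more generally, satisfy
\begin{equation}\label{NR}
\sum_{j,k\in S,\ j<k}\kappa_j\kappa_k\ne0\qquad\text{for all }S\subset\{1,\dots,N\}\text{ with }|S|\ge2.
\end{equation}
Then there is a family of rotating solutions with exactly $N$ tubes, of circulations $\kappa_1,\dots,\kappa_N$, such that $\sqrt L\,x_{\e,j}\to z_j$. The exponents satisfy $a_{\e,j}\to a_j$ if $z_j\ne0$, and $a_{\e,j}\ge a_j$ if $z_j=0$.
\end{theorem}

For $a_j=1$ the helical tubes thus have radius $\e^{1+o(1)}$. A filament on the axis may receive a thinner core; its structure constant does not appear in \eqref{F}. The next result has no hypothesis on the configuration.

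\begin{theorem}\label{thm2}
Let $(z,\kappa,a)$ be any co-rotating configuration. Then there is a family of rotating solutions with $N+n_\e$ tubes, $0\le n_\e\le2N$, such that:
\begin{enumerate}
\item for $j\le N$ the circulation is $\kappa_j$, $\sqrt L\,x_{\e,j}\to z_j$ and $a_{\e,j}\to a_j$;
\item for $j>N$ the circulations $\delta_{\e,j}$ and the exponents satisfy, uniformly in $j$,
\[
\delta_{\e,j}\to0,\qquad a_{\e,j}\to\infty,\qquad a_{\e,j}\delta_{\e,j}^2\to0.
\]
\end{enumerate}
In particular, $L^{-1}W_\e(\cdot/\sqrt L)$ converges weakly to the measure with masses $\kappa_j$ at the points $z_j$.
\end{theorem}

The last limit in (2) says that the self-energy of the additional tubes is negligible.

The exponents need no adjustment if the configuration is non-degenerate in some symmetry class. Note that $\kappa_j\F_j=\nabla_{z_j}\mathcal H$, where
\[
\mathcal H(z)=\sum_j\frac{\kappa_j}2\Big(\frac{a_j\kappa_j}{4\pi h^2}-\alpha\Big)|z_j|^2-\frac1{2\pi}\sum_{j<k}\kappa_j\kappa_k\ln|z_j-z_k|.
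\]
Let $\mathfrak G\subset O(2)$ be a finite, possibly trivial, group that permutes the points, $\gamma z_j=z_{\gamma(j)}$, and preserves $\kappa_j$ and $a_j$. Put $E_{\mathfrak G}=\{z'\in\C^N:\gamma z'_j=z'_{\gamma(j)}\text{ for all }\gamma,j\}$.

\begin{theorem}\label{thm3}
Let $(z,\kappa,a)$ be a co-rotating configuration. Suppose that the kernel of the Hessian of $\mathcal H|_{E_{\mathfrak G}}$ at $z$ is contained in $\R\,\ii z$. Then there is a family of rotating solutions with exactly $N$ tubes, of circulations $\kappa_j$, with $a_{\e,j}=a_j$ and $\sqrt L\,x_{\e,j}=z_j+O(L^{-1/2})$.
\end{theorem}

\begin{remark}
Theorem \ref{thm3} contains the five families of \cite{CW}, now with $C^\infty$ vorticity, with exact circulations, and also in $\R^3$. Indeed, let $\mathfrak G$ be generated by the reflection symmetries of the configuration. Then $E_{\mathfrak G}$ is parametrized by one or two radii $\lambda_i$. In the variables $s_i=\lambda_i^2$, the function $\mathcal H$ is an affine function plus a positive combination of some of $-\ln s_i$, $-\ln(s_1+s_2)$ and $-\ln(\sqrt{s_1}+\sqrt{s_2})$. Its Hessian is positive definite in all five cases.
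\end{remark}

We turn to solutions of \eqref{ode} that need not rotate rigidly. The Cauchy problem for \eqref{2d} is globally well posed; see \cite{Du,ET,GZ}. For helices at distances of order one, the evolution of concentrated data was studied in \cite{DLM}. For distances of order $L^{-1}$, localization was proved in \cite{CFQW1} on a short time interval, and over several periods for two sufficiently close helices. In the present regime, localization on a short time interval is due to \cite{CFQW2}, according to the account in \cite{CW}. We remove the restriction on time.

\begin{theorem}\label{thm4}
Let $Z$ solve \eqref{ode} on $[0,T]$ without collisions, and let $C_0>0$. Let $w=\sum_jw_j$ solve \eqref{2d}, each $w_j$ being transported by the flow. Assume that the initial data are smooth and satisfy
\[
\kappa_jw_j\ge0,\quad\int w_j=\kappa_j,\quad|w_j|\le C_0\e^{-2a_j},\quad\supp w_j(\cdot,0)\subset B_{C_0\e^{a_j}}\big(Z_j(0)/\sqrt L\big).
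\]
Then there is $C$, independent of $\e$, such that for all small $\e$
\[
\supp w_j(\cdot,\tau/L)\subset B_{CL^{-2/3}}\big(Z_j(\tau)/\sqrt L\big),\qquad 0\le\tau\le T,\quad j=1,\dots,N.
\]
\end{theorem}

\begin{remark}
The radius $L^{-2/3}$ is much smaller than the distance $L^{-1/2}$ between the filaments. So Theorem \ref{thm4} answers the question of \cite{GM} for all helical solutions of \eqref{kmd}. We do not treat non-helical solutions. We also do not know whether the additional tubes in Theorem \ref{thm2}, or the thinner axial core in Theorem \ref{thm1}, are ever necessary.
\end{remark}

Let us describe the proofs. A Lyapunov--Schmidt reduction, in the tradition of \cite{CLW,CW}, leads to a small perturbation of \eqref{F}. Such a perturbation may destroy a degenerate solution. However, the radial components of \eqref{F} can be controlled by the core radii, and the angular components are the imaginary parts of \emph{holomorphic} functions. Under \eqref{NR} the corresponding holomorphic map has finite fibers, hence nonzero local degree. Condition \eqref{NR} goes back to O'Neil's work on point vortices \cite{ON}, and Lemma \ref{finite} is a cluster argument of a type familiar from that subject. Without \eqref{NR}, we show by function theory that weak additional filaments can balance any small error. For Theorem \ref{thm4} we combine the energy method of \cite{BCM,BuCM} with an iteration in the spirit of \cite{MP}. The new point is a corrected distance function, which cancels the difference between the velocity of a core and that of the fluid around it.

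The paper is organized as follows. Section 2 introduces the Green's function and the profile of the cores. Sections 3 and 4 contain the linear theory and the reduction. Theorems \ref{thm1}--\ref{thm3} are proved in Section 5, and Theorem \ref{thm4} in Section 6.

\section{Green's function and the limiting profile}

\subsection{Expansion of the Green's function}
In the disc, $\mathcal G$ denotes the inverse of $\mathcal L$ with Dirichlet condition. In the plane, for compactly supported $w\in L^p$, $p>1$, we set $\mathcal Gw=\psi_0+\psi_1$. Here
\[
\psi_0(x)=-\frac1{2\pi}\int g_0(\max\{|x|,|x'|\})\,w(x')\,dx',\qquad g_0(r)=\ln r+\frac{r^2}{2h^2},
\]
and $\psi_1$ is the Lax--Milgram solution in the space of functions with zero mean on all circles $|x|=r$ and with finite energy
\[
Q(\psi)=\int\big(\beta^2\psi_r^2+r^{-2}\psi_\theta^2\big)dx,\qquad\beta=(1+r^2/h^2)^{-1/2}.
\]
The corresponding velocity tends to a constant vertical vector as $r\to\infty$. In both cases $\mathcal G$ is symmetric, commutes with $O(2)$, and satisfies $\mathcal G\mathcal L\varphi=\varphi$ for compactly supported $\varphi$.

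We use the change of variables of Donati, Lacave and Miot \cite{DLM},
\[
y=Y(x)=x\exp\int_0^{|x|}\frac{\sqrt{1+s^2/h^2}-1}{s}\,ds=x+O(|x|^3).
\]
It is a smooth diffeomorphism, and $d\ln|y|/dr=1/(\beta r)$ gives $Q(\psi)=\int\beta|\nabla_y\psi|^2dy$. Regard $J=\det DY$ and $b=\beta^{-1/2}$ as functions of $y$. They are smooth and radial, with
\begin{equation}\label{bJ}
J=1+O(|y|^2),\qquad b=1+\frac{|y|^2}{4h^2}+O(|y|^4).
\end{equation}
If $\omega=w/J$, so that $\omega\,dy=w\,dx$, then $\mathcal L\psi=w$ becomes $-\dv_y(b^{-2}\nabla_y\psi)=\omega$. Let $\Gamma(y)=-\frac1{2\pi}\ln|y|$. The following decomposition is essentially that of \cite{DLM,CFQW1}; we include the short proof.

\begin{lemma}\label{green}
There is $r_0>0$ such that, for bounded $\omega$ supported in $B_{r_0}$ and for $y\in B_{r_0}$, we have $\psi(y)=\int G(y,y')\omega(y')dy'$ with
\[
G(y,y')=b(y)b(y')\Gamma(y-y')+H(y,y'),\qquad H\in C^1(\overline B_{r_0}\times\overline B_{r_0}).
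\]
\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty(Y(\Omega))$ equal to $1$ on $B_{2r_0}$. The identity
\[
-\dv(b^{-2}\nabla(bu))=b^{-1}\big(-\Delta u+b\Delta(b^{-1})u\big)
\]
shows that the operator maps $\chi(y)b(y)b(y')\Gamma(y-y')$ to the Dirac mass at $y'$ plus a function $e_{y'}$. This function is supported in $\supp\chi$, and $y'\mapsto e_{y'}$ is continuous from $\overline B_{r_0}$ to $L^4$. On $\overline B_{r_0}$, $-H(\cdot,y')$ is the stream function of $e_{y'}$, so it depends continuously on $y'$ in $W^{2,4}_{loc}\subset C^1$. Thus $H$ and $\nabla_yH$ are continuous. Since $H$ is symmetric, so is $\nabla_{y'}H$.
\end{proof}

\subsection{The profile}
Fix a smooth radial function $\phi_0$ with $\int\phi_0=1$ that is constant for $r\le4/5$, has $\phi_0'<0$ for $4/5<r<1$, and vanishes for $r\ge1$. The radial function $U=\Gamma*\phi_0$ satisfies $U'<0$ for $r>0$ and $U(1)=0$. Hence
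\[
\phi_0=f(U)
\]
for a smooth nondecreasing $f$ that vanishes on $(-\infty,0]$, is positive on $(0,\infty)$, and is constant on $[U(4/5),\infty)$. We write $P=f'(U)=\phi_0'/U'\ge0$.

\section{The linear theory}

Let $B=\overline B_2(0)$. Functions in $C(B)$ are extended by zero.

\begin{proposition}\label{linear}
The map
\[
(\phi,c,\ell)\longmapsto\Big(\phi-P\,(\Gamma*\phi-c-\ell\cdot\eta),\ \int\phi\,d\eta,\ \int\eta\phi\,d\eta\Big)
\]
is an isomorphism of $C(B)\times\R\times\R^2$.
\end{proposition}

\begin{proof}
The map is a compact perturbation of the identity, so it suffices to prove injectivity. Let $(\phi,c,\ell)$ be in the kernel. Multiply the first equation by $\partial_iU$ and integrate. Since $P\partial_iU=\partial_i\phi_0$ and $\Gamma*\partial_i\phi_0=\partial_iU$, we obtain $\ell_i=0$. Thus $u=\Gamma*\phi-c$ solves $-\Delta u=Pu$ in $\R^2$. Let $u_m(r)$ be its Fourier coefficients in the angle.

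For $m\ne0$, $u_m$ is $O(r^{|m|})$ at zero and $O(r^{-|m|})$ at infinity. The positive function $-U'$ solves the equation of the mode $m=1$. Multiplying the equation of $u_m$ by $\bar u_m$ and integrating by parts therefore gives
\[
\int_0^\infty\Big(U'^2\,\big|(u_m/U')'\big|^2+\frac{m^2-1}{r^2}|u_m|^2\Big)r\,dr=0 .
\]
So $u_m=0$ for $|m|\ge2$, and $u_{\pm1}$ are multiples of $U'$.

The radial part $u_0$ is constant on $[0,4/5]$. Suppose that this constant is nonzero, and normalize it to $1$. On $[4/5,1]$ we have $|U'|\ge(4/5)^2\phi_0(0)/(2r)$, whence $\int_0^1rP\,dr\le25/8$. As long as $u_0\ge0$, the equation $(ru_0')'=-rPu_0$ gives $u_0\le1$ and $|u_0'|\le\frac54\cdot\frac{25}8$. Hence $u_0\ge7/32$ on $[0,1]$, and $u_0'(1)<0$. This contradicts $2\pi u_0'(1)=-\int\phi=0$. Therefore $u_0=0$.

It follows that $\phi=Pu$ is a combination of $\partial_1\phi_0$ and $\partial_2\phi_0$. The condition $\int\eta\phi=0$ gives $\phi=0$, and then $c=0$.
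\end{proof}

\section{The nonlinear theory: reduction to finite dimensions}

Let $\mathcal A_n$ be the set of $p=(z,\kappa,a)\in\C^n\times(\R\setminus\{0\})^n\times(0,\infty)^n$ with distinct $z_j$. Formula \eqref{F} defines $\F:\mathcal A_n\to\C^n$.

\begin{proposition}\label{red}
Let $\mathcal P\subset\mathcal A_n$ be compact. For small $\e$ there is a continuous map $\F^\e:\mathcal P\to\C^n$ with the following properties.
\begin{enumerate}
\item[(i)] $|\F^\e-\F|\le CL^{-1/2}$ on $\mathcal P$.
\item[(ii)] $\sum_j\kappa_j\Im\big(z_j\overline{\F_j^\e}\big)=0$.
\item[(iii)] $\F^\e$ is equivariant under $O(2)$ and under permutations of the indices.
\item[(iv)] If $\F^\e(p)=0$, there is a smooth rotating solution with $n$ tubes, of circulations $\kappa_j$, exponents $a_j$ and centers $Y^{-1}(z_j/\sqrt L)$. The terms $o(1)$ in \eqref{tube} are at most $C/L$.
\end{enumerate}
\end{proposition}

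\begin{proof}
\emph{Step 1: the projected problem.} Put $y_j=z_j/\sqrt L$ and $\e_j=\e^{a_j}$. For $\phi=(\phi_j)\in C(B)^n$ define
\[
\omega_j(y)=\frac{\kappa_j}{\e_j^2}\phi_j\Big(\frac{y-y_j}{\e_j}\Big),\qquad
\Psi(y)=\sum_k\int G(y,y')\omega_k(y')dy'-\frac{\alpha L}2|Y^{-1}(y)|^2,
\]
and define the affine maps $T_j$ by
\[
\frac{\Psi(y_j+\e_j\eta)-\Psi(y_j)}{\kappa_j}+\Gamma*\phi_j(0)=\Gamma*\phi_j(\eta)+T_j[\phi](\eta),\qquad\eta\in B.
\]
We have $\Gamma(\e_j\eta)=\Gamma(\eta)+a_jL/2\pi$ and $b(y_j+\e_j\eta)=b(y_j)+O(\e_j)$. Near $y_j$, the other vortices, the kernel $H$ and the quadratic term contribute $O(\sqrt L(1+\|\phi\|_\infty))$ to $\nabla\Psi$. Therefore, in $C^1(B)$,
\[
T_j[\phi]=(b(y_j)^2-1)\big(\Gamma*\phi_j-\Gamma*\phi_j(0)\big)+O\big(\e_jL(1+\|\phi\|_\infty)\big).
\]
By \eqref{bJ}, both the constant part and the linear part of $T_j$ have norm $O(1/L)$.

Consider the following system for $(\phi_j,c_j,\ell_j)\in C(B)\times\R\times\R^2$:
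\begin{equation}\label{proj}
\phi_j=\frac{J(y_j)}{J(y_j+\e_j\eta)}\,f\big(\Gamma*\phi_j+T_j[\phi]-c_j-\ell_j\cdot\eta\big),\qquad\int\phi_j=1,\qquad\int\eta\phi_j=0.
\end{equation}
On bounded sets it is an $O(1/L)$ perturbation, in $C^1$, of the decoupled system with $T_j=0$ and $J=1$. The latter has the solution $(\phi_0,0,0)$, and its linearization there is invertible by Proposition \ref{linear}. By the contraction principle, \eqref{proj} has a unique solution in a fixed small neighborhood of this point. The solution is continuous in $p$, and
\[
\|\phi_j-\phi_0\|_\infty+|c_j|+|\ell_j|\le C/L.
\]
The argument of $f$ in \eqref{proj} is then $U+O(1/L)$ in $C^1(B)$. So $\{\phi_j>0\}$ is a star-shaped domain lying between $B_{1-C/L}$ and $B_{1+C/L}$. In particular $\phi_j$ vanishes near $\partial B$, and elliptic bootstrapping gives $\omega_j\in C_c^\infty$.

Set $\Lambda_j=\kappa_j\ell_j/\e_j$ and $\F_j^\e=\Lambda_j/\sqrt L$. Property (iii) follows from uniqueness. By \eqref{proj}, on $B_{2\e_j}(y_j)$ the function $J\omega_j$ is a smooth function of $\Psi-\Lambda_j\cdot y$. If all $\Lambda_j$ vanish, then $W=\sum_jJ\omega_j$ satisfies $\nabla^\perp\Psi\cdot\nabla W=0$. This is the equation for $W(e^{\ii\alpha Lt}x)$ to solve \eqref{2d}. Since $DY=I+O(1/L)$ near $y_j$, (iv) follows.

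\emph{Step 2: the multipliers.} Using the primitive of $f$ that vanishes on $(-\infty,0]$, we can write
\begin{equation}\label{prim}
J\omega_j\,\nabla(\Psi-\Lambda_j\cdot y)=\nabla\Theta_j,\qquad\Theta_j\in C_c^\infty .
\end{equation}
Hence $\Lambda_j\int J\omega_j=\int J\omega_j\nabla\Psi$, where $\int J\omega_j=\kappa_j(1+O(1/L))$. We compute the right-hand side by Lemma \ref{green}. The kernel $H$ contributes $O(1)$. The most singular term is bounded, because $\nabla\Gamma$ is odd:
\begin{align*}
&\iint J(y)b(y)b(y')\nabla\Gamma(y-y')\,\omega_j(y)\omega_j(y')\\
&\qquad=\frac12\iint\big(J(y)-J(y')\big)b(y)b(y')\nabla\Gamma(y-y')\,\omega_j(y)\omega_j(y')=O(1).
\end{align*}
By \eqref{bJ}, the remaining part of the self-interaction is
\[
\iint J(y)\nabla b(y)\,b(y')\Gamma(y-y')\,\omega_j(y)\omega_j(y')=\kappa_j^2\,\frac{y_j}{2h^2}\,\frac{a_jL}{2\pi}+O(1).
\]
Up to $O(1)$, the vortex $k\ne j$ contributes $-\kappa_j\kappa_k\sqrt L/(2\pi(\bar z_j-\bar z_k))$, and the quadratic term contributes $-\alpha\kappa_j\sqrt L\,z_j$. Altogether $\Lambda_j=\sqrt L\,\F_j+O(1)$, which is (i).

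Finally, let $\partial_\theta=\ii y\cdot\nabla$. As $J$ is radial, \eqref{prim} gives
\[
\int\omega_j\partial_\theta\Psi=\Lambda_j\cdot\int\ii y\,\omega_j=\kappa_j\Lambda_j\cdot\ii y_j .
\]
The sum of the left-hand sides vanishes, because $\mathcal G$ is symmetric and commutes with rotations, and $|Y^{-1}(y)|^2$ is radial. This proves (ii).
\end{proof}

\section{Proof of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}

For a configuration with any number of filaments, set
\[
m_j=\frac{a_j\kappa_j}{2h^2}-2\pi\alpha,\qquad\Phi_j(z)=\sum_{k\ne j}\frac{\kappa_kz_j}{z_j-z_k}.
\]
Then
\begin{equation}\label{hol}
2\pi z_j\overline{\F_j}=m_j|z_j|^2-\Phi_j(z),\qquad\sum_j\kappa_j\Phi_j=\sum_{j<k}\kappa_j\kappa_k.
\end{equation}
We label the given configuration so that $z_N\ne0$, and so that a filament on the axis, if there is one, has index $1$. We call this the \emph{axial case}.

By Proposition \ref{red}(ii), the real equation $\Im(z_N\overline{\F^\e_N})=0$ follows from the others. We omit it, and call the remaining equations the \emph{reduced system}. Suppose that a closed ball is mapped continuously into $\mathcal A_n$, and that the reduced system for $\F$ has nonzero Brouwer degree on it. By Proposition \ref{red}(i), $\F^\e$ then has a zero in this ball for all small $\e$.

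\subsection{Proof of Theorem \ref{thm1}}

\begin{lemma}\label{finite}
Assume \eqref{NR}, and fix $z_N\ne0$ and $\lambda\in\C^N$. The system $\Phi_j(z)=\lambda_j$, $1\le j\le N$, has only finitely many solutions with distinct nonzero $z_j$.
\end{lemma}

\begin{proof}
Otherwise some coordinate $z_j$, $j<N$, takes infinitely many values on the solution set. By Chevalley's theorem, a projection of a constructible set is constructible, so $z_j$ takes all but finitely many complex values. Hence there is a sequence of solutions with $z_j\to z_N$. We may assume that every coordinate converges in $\C\cup\{\infty\}$.

Let $S=\{k:z_k\to z_N\}$, so that $|S|\ge2$. For $k\in S$, the equation $\Phi_k=\lambda_k$ gives
\[
\sum_{l\in S\setminus\{k\}}\frac{\kappa_l}{z_k-z_l}=O(1).
\]
Multiply by $\kappa_k(z_k-z_N)$ and sum over $k\in S$. The result is $\sum_{k<l,\ k,l\in S}\kappa_k\kappa_l=o(1)$, contrary to \eqref{NR}.
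\end{proof}

Suppose first that no filament is on the axis. By \eqref{hol}, the numbers $\lambda_j=\Phi_j(z)=m_j|z_j|^2$ are real. We keep $\kappa$ and $z'_N=z_N$ fixed. The unknowns are $(z'_1,\dots,z'_{N-1},t)\in\C^{N-1}\times\R$ in a small ball around $(z_1,\dots,z_{N-1},0)$. Define the exponents $a'_j$, through the corresponding $m'_j$, by
\[
m'_j|z'_j|^2=\lambda_j\quad(j<N),\qquad m'_N|z_N|^2=\lambda_N+t.
\]
They are positive and close to $a_j$. By \eqref{hol}, the reduced system for $\F$ is given by the map
\begin{equation}\label{map}
\Big(\big(\lambda_j-\Phi_j(z')\big)_{j<N},\ t+\lambda_N-\Re\Phi_N(z')\Big).
\end{equation}
If the first $N-1$ components vanish, then $\Phi_N(z')=\lambda_N$ by the second identity in \eqref{hol}. So the last component can be deformed linearly to $t$ without changing the zero set. By Lemma \ref{finite}, the center of the ball is an isolated zero. A holomorphic map between spaces of equal dimension has positive local degree at an isolated zero. Thus \eqref{map} has nonzero degree on all sufficiently small balls.

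In the axial case we define $a'_j$ as above for $j>1$, and we take $a'_1=A$ large. The first component of \eqref{map} is replaced by
\[
\frac{2\pi\F_1}{m'_1}=z'_1-\frac1{m'_1}\sum_{k>1}\frac{\kappa_k}{\bar z'_1-\bar z'_k}.
\]
On a fixed small ball this tends uniformly to $z'_1$ as $A\to\infty$. The limiting map $(z'_1,(\lambda_j-\Phi_j)_{1<j<N})$ is holomorphic. When $z'_1=0$, the functions $\Phi_j-\kappa_1$, $j>1$, are those associated with the other $N-1$ filaments. So Lemma \ref{finite}, applied to these filaments, shows that the zero is again isolated. The degree is therefore nonzero for some $A\ge a_1$ depending on the ball.

In both cases $\F^\e$ has a zero in each small ball once $\e$ is small enough. We let the radius of the ball tend to zero sufficiently slowly as $\e\to0$, and apply Proposition \ref{red}(iv). \qed

\subsection{Proof of Theorem \ref{thm2}}
Let $I=\{j:z_j\ne0\}$. Consider the rational function
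\[
g(\zeta)=\sum_{k=1}^N\frac{\kappa_k\zeta}{\zeta-z_k}=\sum_{k=1}^N\kappa_k+\sum_{k\in I}\frac{\kappa_kz_k}{\zeta-z_k},
\]
and put $\sigma(\zeta)=g(\zeta)+2\pi\alpha|\zeta|^2$ at the points where $g$ is real. We may assume that
\begin{equation}\label{gen}
\sigma(c)\ne0\quad\text{whenever }c\in\C,\ g'(c)=0\text{ and }g(c)\in\R\setminus\{0\}.
\end{equation}
Indeed, replacing $z$ by $sz$ and $m_j$ by $m_j/s^2$, $j\in I$, gives another co-rotating configuration with the same $\kappa$ and $\alpha$. This replaces $\sigma(c)$ by $g(c)+2\pi\alpha s^2|c|^2$. So \eqref{gen} holds for all but finitely many $s$ near $1$, and we let $s\to1$ at the end.

We add filaments at points $\zeta_l$, with small circulations $\delta_l$. From now on $\Phi$ refers to the enlarged configuration, and in the axial case we keep $z_1=0$ and $a_1$ fixed. The equations of the original filaments that do not involve the exponents are collected in the map
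\[
\mathcal T(z_I,\zeta,\delta)=\Big((\Im\Phi_j)_{j\in I\setminus\{N\}},\ \sum_{k\in I}\frac{\kappa_k}{z_k}+\sum_l\frac{\delta_l}{\zeta_l}\Big).
\]
The last component is present only in the axial case. The target of $\mathcal T$ is a real vector space $E$ of dimension at most $N$. Let $E_0$ be the range of $D_{z_I}\mathcal T$ at the given configuration, with $\delta=0$. We have $\partial_{\delta_l}\mathcal T=V(\zeta_l)$, where
\[
V(\zeta)=\Big(\Big(\Im\frac{z_j}{z_j-\zeta}\Big)_{j\in I\setminus\{N\}},\ \frac1\zeta\Big).
\]
The admissible positions of the new filaments form the set
\[
\mathcal C=\{\zeta\in\C\setminus\{0,z_1,\dots,z_N\}:\ g(\zeta)\in\R,\ g'(\zeta)\ne0,\ \sigma(\zeta)\ne0\}.
\]

\begin{lemma}\label{cone}
The convex cone generated by $E_0$ and the vectors $\sigma(\zeta)V(\zeta)$, $\zeta\in\mathcal C$, is the whole of $E$.
\end{lemma}

\begin{proof}
Otherwise some nonzero linear functional vanishes on $E_0$ and is nonpositive on all $\sigma V$. Write it as $((t_j),\xi)\mapsto\sum_je_j\kappa_jt_j-\Im(\gamma\xi)$, with $e_j\in\R$ and $\gamma\in\C$. We put $e_N=0$, and $\gamma=0$ in the non-axial case. Define
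\[
R(\zeta)=\sum_{j\in I}\frac{e_j\kappa_jz_j}{\zeta-z_j}+\frac\gamma\zeta,\qquad u=\Im R.
\]
The value of the functional on $V(\zeta)$ is $-u(\zeta)$. Hence
\begin{equation}\label{sign}
\sigma u\ge0\quad\text{on }\mathcal C.
\end{equation}
We show that $\gamma$ and all $e_j$ vanish. Preimages under $g$ are taken in the Riemann sphere and counted with multiplicity.

\emph{Step 1: $\gamma=0$.} In the axial case $\sigma(0)=g(0)=\kappa_1\ne0$, and $g'(0)=-\sum_{k\in I}\kappa_k/z_k=0$ because $\F_1=0$. So $g^{-1}(\R)$ contains two smooth arcs through $0$ with different tangents. If $\gamma\ne0$, then along at least one of them $u$ tends to $+\infty$ on one side of $0$ and to $-\infty$ on the other. This contradicts \eqref{sign}.

\emph{Step 2: $u=0$ on $g^{-1}(t)$ for real $t$ with $|t|$ large.} The function $R$ is now holomorphic away from the poles of $g$. Hence $\sum_{g(\zeta)=t}R(\zeta)$ is an entire function of $t$. For large $|t|$ there is exactly one preimage near each $z_j$, $j\in I$, and $R-e_jg$ is bounded near $z_j$. By Liouville's theorem the sum equals $t\sum_je_j+\mathrm{const}$. Thus
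\[
\sum_{g(\zeta)=t}u(\zeta)\quad\text{is independent of }t\in\R.
\]
For large real $|t|$, $\sigma$ has the sign of $t$ at all preimages. By \eqref{sign}, all terms of this sum are nonnegative for large positive $t$ and nonpositive for large negative $t$. So the sum is zero, and every term vanishes for large $|t|$.

\emph{Step 3: $u=0$ on $g^{-1}(\R)$.} Suppose that $t_0>0$ and that $u=0$ on $g^{-1}((t_0,\infty))$. Let $c\in g^{-1}(t_0)$. The sum of $R$ over the preimages of $t$ near $c$ is holomorphic in $t$ near $t_0$. It is real for real $t>t_0$, hence for all real $t$ near $t_0$. So the corresponding sum of values of $u$ vanishes.

If $c$ is not critical, this sum has only one term. If $c$ is critical, then $\sigma$ has a fixed strict sign near $c$. This follows from \eqref{gen} for finite $c$, and from the definition of $\sigma$ for $c=\infty$. By \eqref{sign}, the terms then have one sign when $t\neq t_0$, and so they all vanish. Thus $u=0$ on $g^{-1}(t)$ for all real $t$ near $t_0$. Together with Step 2, this covers all $t>0$. Negative $t$ are treated in the same way, and $t=0$ follows by continuity.

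\emph{Step 4: conclusion.} Choose $n\in I$ with $e_n=\max_je_j$, and put
\[
\widetilde R=R-e_n\big(g-g(\infty)\big)=\sum_{j\in I\setminus\{n\}}\frac{(e_j-e_n)\kappa_jz_j}{\zeta-z_j}.
\]
Then $\Im\widetilde R=0$ on $g^{-1}(\R)$, and $\Im\widetilde R=(e_j-e_n)\Im g+O(1)$ near $z_j$. On $\{\Im g>0\}$, the harmonic function $\Im\widetilde R$ is therefore bounded above, and it has boundary value zero except at finitely many points. Lindel\"of's maximum principle gives $\Im\widetilde R\le0$ there. Likewise $\Im\widetilde R\ge0$ on $\{\Im g<0\}$. Since $z_n$ is a simple pole of $g$, it follows that $\widetilde R(z_n)$ is real and that $\Im\widetilde R$ changes sign at most twice on small circles around $z_n$.

On the other hand, the functional vanishes on $E_0$. This means that the holomorphic function $\sum_{j\in I}e_j\kappa_j\Phi_j$ of $z_I$ has a critical point at the given configuration. By \eqref{hol} we may replace $e_j$ by $e_j-e_n$. Differentiating in $z_n$ gives
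\[
0=\kappa_n\sum_{j\in I\setminus\{n\}}\frac{(e_j-e_n)\kappa_jz_j}{(z_j-z_n)^2}=-\kappa_n\widetilde R'(z_n).
\]
If $\widetilde R$ were not constant, its imaginary part would thus change sign at least four times around $z_n$. So $\widetilde R$ is constant, and all $e_j$ are equal to $e_N=0$.
\end{proof}

By Steinitz's theorem, a set that positively spans a $d$-dimensional space has a subset of at most $2d$ elements that does so. Apply this in $E/E_0$. We obtain distinct points $\zeta_1,\dots,\zeta_M\in\mathcal C$, with $0\le M\le2N$, which suffice in Lemma \ref{cone}. Write $\sigma_l=\sigma(\zeta_l)$. At the base point $(z_I,\zeta,0)$ the derivative $D_{(z_I,\delta)}\mathcal T$ is onto. Moreover, we can write
\[
-\sum_l\sigma_lV(\zeta_l)=D_{z_I}\mathcal T\,\dot z+\sum_ls_l\sigma_lV(\zeta_l),\qquad s_l\ge0.
\]
So its kernel contains a vector with $\dot\delta_l=(1+s_l)\sigma_l$.

Let $\widehat{\mathcal T}$ consist of $\mathcal T$ and the $M$ functions $\Im\Phi_{N+l}$, where
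\[
\Phi_{N+l}=g(\zeta_l)+\sum_{l'\ne l}\frac{\delta_{l'}\zeta_l}{\zeta_l-\zeta_{l'}}.
\]
The map $\widehat{\mathcal T}$ vanishes at the base point, where $D_\zeta\mathcal T=0$ and $g'(\zeta_l)\ne0$. Hence it is a submersion there, and its zero set has a tangent vector with the above $\dot\delta$. Arbitrarily close to the base point we therefore find a regular zero of $\widehat{\mathcal T}$ with $\sigma_l\delta_l>0$ for all $l$.

At this zero, define the exponents of all filaments off the axis by the radial equations $m_j|z_j|^2=\Re\Phi_j$. For $j\in I$ they are close to the given $a_j$. For the new filaments we get
\[
a_{N+l}=\frac{2h^2(\sigma_l+o(1))}{\delta_l|\zeta_l|^2}>0 .
\]
Thus $a_{N+l}\to\infty$ and $a_{N+l}\delta_l^2\to0$ as the zero approaches the base point.

The reduced system for $\F$ on $\mathcal A_{N+M}$ is equivalent to $\widehat{\mathcal T}=0$ together with the radial equations. Each exponent off the axis enters only its own radial equation, and with a nonzero coefficient. So the reduced system is a submersion in $(z_I,\zeta,\delta,a)$ at the point just constructed. It has degree $\pm1$ on small balls in a transversal affine subspace. Hence $\F^\e$ has a zero arbitrarily near this point for all small $\e$, with $\kappa_1,\dots,\kappa_N$ unchanged. Finally, let $s\to1$ and let the zero approach the base point, both sufficiently slowly as $\e\to0$. Proposition \ref{red}(iv) gives the theorem. \qed

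\subsection{Proof of Theorem \ref{thm3}}
We keep $\kappa$ and $a$ fixed. By Proposition \ref{red}(iii), $z'\mapsto(\kappa_j\F_j^\e(z'))_j$ maps a neighborhood of $z$ in $E_{\mathfrak G}$ into $E_{\mathfrak G}$. By rotation invariance, the kernel of the Hessian of $\mathcal H|_{E_{\mathfrak G}}$ is exactly $E_{\mathfrak G}\cap\R\,\ii z$. Let $E'$ be its orthogonal complement in $E_{\mathfrak G}$. The Hessian is invertible on $E'$.

By Proposition \ref{red}(i) and Brouwer's theorem, the projection of $(\kappa_j\F^\e_j)_j$ onto $E'$ vanishes at some $z^\e\in z+E'$ with $|z^\e-z|\le CL^{-1/2}$. Thus $\kappa_j\F^\e_j(z^\e)=t\,\ii z_j$ for some $t\in\R$. Proposition \ref{red}(ii) gives $t\sum_jz_j\cdot z_j^\e=0$, so $t=0$. We conclude by Proposition \ref{red}(iv). \qed

\section{Proof of Theorem \ref{thm4}}

We use the variables $X=\sqrt L\,y=\sqrt L\,Y(x)$ and $\tau=Lt$. Particles then move with velocity $v=J\nabla_X^\perp\psi$. Let $\mu_j(\tau)$ be the image of the probability measure $w_j\,dx/\kappa_j$, and put $r_j=\sqrt L\,\e^{a_j}$.

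Fix $d_0>0$ such that, on $[0,T]$, the closed discs $\mathcal B_j=\overline B_{d_0}(Z_j(\tau))$ are disjoint and $a_j|Z_j|d_0\le h^2$. Let $[0,\tau_*]\subset[0,T]$ be the maximal interval on which $\supp\mu_j\subset\mathcal B_j$ for all $j$. All estimates below hold on $[0,\tau_*]$, with constants independent of $\e$ and $\tau_*$.

The density of $\mu_j$ is at most $Cr_j^{-2}$. Therefore
\begin{equation}\label{logplus}
\int\ln_+\frac{r_j}{|X-X'|}\,d\mu_j(X')\le C,\qquad
\Pi_j(X):=\int\ln\frac1{|X-X'|}\,d\mu_j(X')\le\ln\frac1{r_j}+C.
\end{equation}
Put $\mathcal K(X)=\ii X/(2\pi|X|^2)$. For $X\in\mathcal B_j$, Lemma \ref{green} and \eqref{bJ} give
\begin{equation}\label{vel}
\begin{split}
v(X)={}&\kappa_j\int A(X,X')\mathcal K(X-X')\,d\mu_j(X')-\frac{\ii\kappa_jX}{4\pi h^2}\frac{\Pi_j(X)}L\\
&+\sum_{k\ne j}\kappa_k\int\mathcal K(X-X')\,d\mu_k(X')+O(L^{-1/2}).
\end{split}
\end{equation}
Here $A=\frac12(J(y)+J(y'))b(y)b(y')=1+O(1/L)$ is symmetric, and we have used $J(y)-J(y')=O(|X-X'|/L)$.

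\subsection{Concentration and motion of the centers}
Let $\mathcal E_j=\int\Pi_j\,d\mu_j$. The conserved energy is
\[
\frac12\int w\,\mathcal Gw=\frac1{4\pi}\sum_j\kappa_j^2\mathcal E_j+\frac{\ln L}{8\pi}\Big(\sum_j\kappa_j\Big)^2+O(1).
\]
Initially $\mathcal E_j\ge\ln(1/r_j)-C$, and at all times $\mathcal E_j\le\ln(1/r_j)+C$. So $\mathcal E_j=\ln(1/r_j)+O(1)$ for every $j$ throughout $[0,\tau_*]$. With \eqref{logplus} this yields
\[
\int|\Pi_j-a_jL|\,d\mu_j\le C\ln L,\qquad\iint\ln_+\frac{|X-X'|}{r_j}\,d\mu_j\,d\mu_j\le C.
\]
On $\mathcal B_j\times\mathcal B_j$ we have $|X-X'|^2\le r_j+CL^{-1}\ln_+(|X-X'|/r_j)$. Hence the center $\bar X_j=\int X\,d\mu_j$ satisfies $\int|X-\bar X_j|^2d\mu_j\le C/L$.

Now integrate \eqref{vel} against $\mu_j$. The first term vanishes by antisymmetry. We find that $(\bar X_j)_j$ solves \eqref{ode} up to an error $O(L^{-1/2})$. Gronwall's lemma gives
\begin{equation}\label{mom}
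\int|X-Z_j|^2\,d\mu_j\le C/L.
\end{equation}

\subsection{A corrected distance}
Fix $j$, and write $\xi=X-Z_j$ and $n=a_jZ_j/(2h^2)$. The self-induced term in \eqref{ode} equals $-\ii\kappa_jn/2\pi$. Define on $\mathcal B_j$
\[
\rho(X,\tau)=|\xi|\,(1+n\cdot\xi).
\]
Then $\frac12|\xi|\le\rho\le\frac32|\xi|$, $|\nabla\rho|\le C$ and $|\nabla^2\rho|\le C/|\xi|$. The reason for this choice is the cancellation
\begin{equation}\label{cancel}
\nabla\rho\cdot\Big(\kappa_j\mathcal K(\xi)+\frac{\ii\kappa_jn}{2\pi}\Big)=\frac{\kappa_j}{2\pi}\,\frac{n\cdot\ii\xi+\ii n\cdot\xi}{|\xi|}+O(|\xi|)=O(|\xi|).
\end{equation}
Let $d=L^{-1/6}$, $s=L^{-1/4}$ and $D=\partial_\tau+v\cdot\nabla$.

\begin{lemma}\label{drift}
There is $C_1$ with the following property. Let $X\in\mathcal B_j$ with $\rho(X)\ge d$. Let $\Sigma\subset\mathcal B_j\cap\{\rho\ge d\}$ be a measurable set such that $\rho(X')\le\rho(X)-s$ for all $X'\in\mathcal B_j\setminus\Sigma$. Then
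\[
D\rho(X)\le C_1\rho(X)+\kappa_j\nabla\rho(X)\cdot\int_\Sigma A(X,X')\mathcal K(X-X')\,d\mu_j(X').
\]
\end{lemma}

\begin{proof}
Write $\xi'=X'-Z_j$, and let $\mathcal O=\{|\xi'|\le d/3\}$, which is disjoint from $\Sigma$. By \eqref{mom}, $\mu_j(\mathcal O^c)\le CL^{-2/3}$. Since $|\xi|\ge2d/3$, on $\mathcal O$ we have $|\mathcal K(\xi-\xi')-\mathcal K(\xi)|\le C|\xi'|/d^2$. Thus
\[
\int_{\mathcal O}A\mathcal K\,d\mu_j=\mathcal K(\xi)+O\big(L^{-1/2}d^{-2}+L^{-2/3}d^{-1}\big)=\mathcal K(\xi)+O(d).
\]
Outside $\mathcal O\cup\Sigma$ we have $|X-X'|\ge s/C$, so this region contributes $O(L^{-2/3}/s)=O(d)$. By \eqref{logplus},
\[
|\Pi_j(X)|\le C\ln L+CL\,\mu_j(\mathcal O^c)\le CL^{1/3}.
\]
The sum over $k\ne j$ in \eqref{vel} is $\sum_k\kappa_k\mathcal K(Z_j-Z_k)+O(|\xi|+L^{-1/2})$. Subtracting \eqref{ode}, we obtain
\[
v(X)-\dot Z_j=\kappa_j\mathcal K(\xi)+\frac{\ii\kappa_jn}{2\pi}+\kappa_j\int_\Sigma A\mathcal K\,d\mu_j+O(|\xi|).
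\]
Since $D\rho=\nabla\rho\cdot(v-\dot Z_j)+|\xi|\,\dot n\cdot\xi$, the lemma follows from \eqref{cancel}.
\end{proof}

\subsection{Localization of the support}
Put
\[
q=e^{-C_1\tau}\rho,\qquad R_k=d+2ks,\qquad\Sigma_k=\{X\in\mathcal B_j:q>R_k\},\qquad\nu_k=\sup_{\tau\le\tau_*}\mu_j(\Sigma_k).
\]
Wherever $q(X)\ge R_k+s$, Lemma \ref{drift} gives
\begin{equation}\label{Dq}
Dq(X)\le\kappa_j\nabla q(X)\cdot\int_{\Sigma_k}A(X,X')\mathcal K(X-X')\,d\mu_j(X').
\end{equation}
Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Set $\chi_k=\chi((q-R_k-s)/s)$. Then $|\nabla^2\chi_k|\le Cs^{-2}$ on $\mathcal B_j$. Using \eqref{Dq} and symmetrizing, we get
\[
\frac d{d\tau}\int\chi_k\,d\mu_j\le\frac{\kappa_j}2\iint_{\Sigma_k\times\Sigma_k}A\,\big(\nabla\chi_k(X)-\nabla\chi_k(X')\big)\cdot\mathcal K(X-X')\,d\mu_j\,d\mu_j\le Cs^{-2}\nu_k^2 .
\]
Initially $q\le C/L$ on $\supp\mu_j$, so $\int\chi_k\,d\mu_j$ vanishes at $\tau=0$. As $\chi_k=1$ on $\Sigma_{k+1}$, it follows that
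\[
\nu_{k+1}\le C_2s^{-2}\nu_k^2 ,
\]
where we may take $C_2\ge1$. By \eqref{mom}, $C_2s^{-2}\nu_0\le CL^{-1/6}\le1/2$ for small $\e$. Hence $\nu_k\le2^{-2^k}$ for all $k$.

Choose $k=\lfloor d/4s\rfloor=\lfloor L^{1/12}/4\rfloor$. For small $\e$ we have $R_k+s\le2d$ and $\nu_k\le r_j^4$. The bound on the density of $\mu_j$ then gives
\[
\int_{\Sigma_k}|\mathcal K(X-X')|\,d\mu_j(X')\le C\sqrt{\nu_k}/r_j\le Cr_j\le d .
\]
By \eqref{Dq}, $Dq\le Cd$ wherever $q\ge2d$. Following the trajectories, we obtain $q\le Cd$, and thus $|X-Z_j|\le CL^{-1/6}$, on $\supp\mu_j$ for all $\tau\le\tau_*$. For small $\e$ this is less than $d_0/2$, so $\tau_*=T$. Returning to the variable $x$ proves the theorem. \qed

\begin{thebibliography}{99}

\bibitem{AM} A. Averkiou and M. Musso, Helical vortex filaments with compactly supported cross-sectional vorticity for the incompressible Euler equations in $\R^3$, arXiv:2511.12296.

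\bibitem{AMY} A. Averkiou, M. Musso and F. Yu, Clustered vortex helices with compactly supported cross-sectional vorticity in the 3D Euler equations, arXiv:2604.09546.

\bibitem{BCM} D. Benedetto, E. Caglioti and C. Marchioro, On the motion of a vortex ring with a sharply concentrated vorticity, \emph{Math. Methods Appl. Sci.} 23 (2000), 147--168.

\bibitem{BuCM} P. Butt\`a, G. Cavallaro and C. Marchioro, Leapfrogging vortex rings as scaling limit of Euler equations, \emph{SIAM J. Math. Anal.} 57 (2025).

\bibitem{CFQW1} D. Cao, J. Fan, G. Qin and J. Wan, Dynamics and leapfrogging phenomena of multiple helical vortices for 3D incompressible Euler equations, arXiv:2505.12240.

\bibitem{CFQW2} D. Cao, J. Fan, G. Qin and J. Wan, work on the dynamics of nearly parallel helical filaments, announced in \cite{CFQW1} and described in Section 1 of \cite{CW}.

\bibitem{CLW} D. Cao, Z. Liu and J. Wei, Regularization of point vortices pairs for the Euler equation in dimension two, \emph{Arch. Ration. Mech. Anal.} 212 (2014), 179--217.

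\bibitem{CW} D. Cao and J. Wan, Co-rotating nearly parallel helical vortices with small cross-section in 3D incompressible Euler equations, arXiv:2511.05956.

\bibitem{DDMW} J. D\'avila, M. del Pino, M. Musso and J. Wei, Travelling helices and the vortex filament conjecture in the incompressible Euler equations, \emph{Calc. Var. Partial Differential Equations} 61 (2022), 119.

\bibitem{DLM} M. Donati, C. Lacave and E. Miot, Dynamics of helical vortex filaments in non viscous incompressible flows, arXiv:2403.00389.

\bibitem{Du} A. Dutrifoy, Existence globale en temps de solutions h\'elico\"idales des \'equations d'Euler, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 329 (1999), 653--656.

\bibitem{ET} B. Ettinger and E. S. Titi, Global existence and uniqueness of weak solutions of three-dimensional Euler equations with helical symmetry in the absence of vorticity stretching, \emph{SIAM J. Math. Anal.} 41 (2009), 269--296.

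\bibitem{GM} I. Guerra and M. Musso, Nearly parallel helical vortex filaments in the three-dimensional Euler equations, arXiv:2502.01470.

\bibitem{GZ} D. Guo and L. Zhao, Global well-posedness of weak solutions to the incompressible Euler equations with helical symmetry in $\R^3$, \emph{J. Differential Equations} 416 (2025).

\bibitem{HW} Z. Hassainia and M. H. Wheeler, Multipole vortex patch equilibria for active scalar equations, \emph{SIAM J. Math. Anal.} 54 (2022), 6054--6095.

\bibitem{JS} R. L. Jerrard and C. Seis, On the vortex filament conjecture for Euler flows, \emph{Arch. Ration. Mech. Anal.} 224 (2017), 135--172.

\bibitem{KMD} R. Klein, A. J. Majda and K. Damodaran, Simplified equations for the interaction of nearly parallel vortex filaments, \emph{J. Fluid Mech.} 288 (1995), 201--248.

\bibitem{MP} C. Marchioro and M. Pulvirenti, Vortices and localization in Euler flows, \emph{Comm. Math. Phys.} 154 (1993), 49--61.

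\bibitem{ON} K. A. O'Neil, Stationary configurations of point vortices, \emph{Trans. Amer. Math. Soc.} 302 (1987), 383--425.

\end{thebibliography}

\end{document}
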